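\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\bO}{\mathbb O}
\newcommand{\bG}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
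\newcommand{\fg}{\mathfrak g}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\OSp}{\mathrm{OSp}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\mathrm{res}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[FFT and SFT for $\OSp(m|2n)$ in large characteristic]{The fundamental theorems of invariant theory for the orthosymplectic supergroup in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be an orthosymplectic superspace of superdimension $(m|2n)$ over an algebraically closed field of characteristic $p$, and let $F_r^r: B_r(m-2n)\to\End_{\OSp(V)}(V^{\ot r})$ be the natural homomorphism from the Brauer algebra. We prove that there is a bound $p_0(m,n)$, independent of $r$, such that for $p=0$ and for all $p>p_0(m,n)$ the following holds in every degree. The map $F_r^r$ is surjective, it is injective exactly when $r<(m+1)(n+1)$, and otherwise its kernel is generated by one explicit integral sum of Brauer diagrams. This extends theorems of Lehrer--Zhang, Y.~Zhang and Coulembier from characteristic zero to all but finitely many characteristics, including the degrees $r\ge p$. In characteristic zero it shows that one specific element of Y.~Zhang's generating set already generates the kernel. The proof uses local cohomology along the nilpotent cone in the odd part of $\mathfrak{osp}(V)$.
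\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be an orthosymplectic superspace of superdimension $(m|2n)$ over an algebraically closed field $\kk$ of characteristic $p\ne2$. The action of Brauer diagrams on tensors gives algebra homomorphisms
\[
F_r^r: B_r(m-2n)\longrightarrow \End_{\OSp(V)}(V^{\ot r}).
\]
The first fundamental theorem (FFT) of invariant theory asserts that they are surjective, and the second (SFT) gives generators for their kernels.

For $p=0$ the FFT and a linear description of the kernel are due to Lehrer and Zhang \cite{LZ3,LZ4}. Y.~Zhang \cite[Theorem 5.12]{Z} proved that $\Ker F_r^r\neq0$ exactly when $r\ge r_c:=(m+1)(n+1)$, and that it is then generated by an explicit family of elements of degree $r_c$. Coulembier \cite{C1} classified the tensor ideals in Deligne's categories. He deduced that a single generator exists, and that it can be chosen idempotent if and only if $m\le1$ or $n=0$.

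For $p>0$ both theorems are known for the classical groups, that is, when $mn=0$; see \cite{DP,DDH,DH,HX,LZ2}. Much less is known when $mn\ne0$. The results of \cite{C2} in positive characteristic rest on the quasi-heredity of the Brauer algebra, which requires $p>r$. For $\GL(m|n)$, Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO} showed that the FFT fails in some degree whenever $mn\neq0$ and $2<p\le m+n$. They proved it for $\GL(1|1)$, and asked whether it holds in all degrees when $p>m+n$.

Our main result is Theorem \ref{thm:main}. It says that \emph{for $p=0$, and for all $p$ above a bound depending only on $m$ and $n$, every $F_r^r$ is surjective, with kernel zero for $r<r_c$ and generated by the element $E$ of Definition \ref{def:E} for $r\ge r_c$.} In any one degree, a statement of this kind passes from characteristic zero to large characteristic by linear algebra. The point is that a single bound serves for all degrees, including the degrees $r\geq p$ in which the symmetric group algebra is not semisimple. We do not compute the bound. It cannot be chosen independently of $(m,n)$; see Remark \ref{rmk:small}.

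The proof has four steps. Write $G=\OSp(V)$, and let $G_0$ be its even subgroup.
\begin{enumerate}
\item We determine which of Y.~Zhang's elements generate the kernel on their own in characteristic zero (Section \ref{sec:gen}).
\item We describe the $G_0$-invariants of all tensor powers inside the Brauer category modulo $E$ (Section \ref{sec:even}).
\item We study a transfer map from $G_0$-invariants to $G$-invariants. Its image consists of the invariants which vanish in superdimension $(m-2|2n-2)$, and its kernel is generated in degrees at most $4mn+2$ (Sections \ref{sec:loc} and \ref{sec:transfer}).
\item We conclude by induction on $(m,n)$ (Section \ref{sec:main}).
\end{enumerate}

The third step is the heart of the paper, and several of its tools come from elsewhere. Invariants of Lie superalgebras were constructed from invariants of the even part by Sergeev \cite{Se}. Our complex is the one defining relative Lie superalgebra cohomology, which was studied, together with a localisation theorem, by Boe, Kujawa and Nakano \cite{BKN}. The cohomology of an odd element of square zero, and its localisation on the cone of such elements, are due to Duflo and Serganova; see \cite{GHSS}. Our degree bounds for local cohomology are in the spirit of \cite{Sy,T}.

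\section{Preliminaries on the orthosymplectic supergroup}

Throughout, $p=0$ or $p>3$. We say that a statement holds \emph{for large $p$} if it holds for all primes $p$ above a bound depending only on $m$ and $n$. Such bounds never depend on the tensor degree $r$.

\subsection{Tensor representations}
We take the form on $V=V_{\bar0}\oplus V_{\bar1}$ to be split and defined over $\Z[1/2]$. Put
\[
G_0=\Or(V_{\bar0})\times\Sp(V_{\bar1}),\qquad \fg=\mathfrak{osp}(V)=\fg_0\oplus Y .
\]
Here $Y\cong V_{\bar0}\ot V_{\bar1}$ is the odd part, which we also regard as an ordinary affine space of dimension $2mn$. For $x\in Y$ we have $x^2=\frac12[x,x]\in\fg_0$ and $[x^2,x]=0$.

We view $G=\OSp(V)$ as the Harish-Chandra pair $(G_0,\fg)$. A $G$-module is a rational $G_0$-module with a compatible action of $\fg$, and its parity is always the one defined by $(1,-1)\in G_0$. A vector is $G$-invariant if it is fixed by $G_0$ and killed by $Y$.

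\subsection{The Brauer category}
Let $\cB$ be the Brauer category over $\kk$ with parameter $m-2n$ \cite{LZ2}. Its objects are $0,1,2,\dots$, and its morphism space $B_u^v$ has as basis the diagrams with $u$ bottom and $v$ top vertices. We write $B_r=B_r^r$, with unit $I_r$. There is a symmetric tensor functor $F$ from $\cB$ to $G$-modules, with $F(r)=V^{\ot r}$, which sends the crossing to the signed flip and the cap to the form. Its restriction to $B_u^v$ is $F_u^v$.

The group $\Sym_{u+v}$ acts on $B_u^v$ by permuting vertices, and we denote this action by $\ast$. Bending strands identifies $B_u^v$ with $B_0^{u+v}$, compatibly with $F$ and with every tensor ideal.

A \emph{$\cB$-module} is a linear functor $M$ from $\cB$ to vector spaces. It is \emph{generated in degrees $\le D$} if it is generated by the spaces $M(r)$ with $r\le D$. This property passes to quotients and extensions. If a tensor ideal $\cI$ is generated by $b\in B_0^u$, then $b$ also generates the $\cB$-module $r\mapsto\cI(0,r)$.

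\subsection{FFT and SFT in characteristic zero}
Let $\la_c=((2n+2)^{m+1})$, a partition of $2r_c$. Suppose that $u+v=2r_c$. A \emph{tableau} $T$ is a bijective filling of $\la_c$ by the vertices of a $(u,v)$-diagram. Let $C(T)$ be its column group, and let $\mathcal H(T)$ be the set of diagrams in which each edge joins two vertices from the same row of $T$. Put
\begin{equation}\label{eq:Psi}
\Psi_T=\sum_{\sigma\in C(T)}\ \sum_{D\in\mathcal H(T)}\operatorname{sgn}(\sigma)\,\sigma\ast D\ \in B_u^v .
\end{equation}
For $u=v$ these are the $\Sym_{2r_c}$-translates of the element $\hat\Phi$ of \cite{Z}.

\begin{thm}\label{thm:zero}
Suppose that $p=0$.
\begin{enumerate}
\item \cite{LZ3} The functor $F$ is full.
\item \cite[Section 3]{Z} If $u+v<2r_c$, then $\Ker F_u^v=0$. If $u+v=2r_c$, then $\Ker F_u^v$ is isomorphic to the Specht module $S^{\la_c}$ and is spanned by the $\Psi_T$, which are nonzero.
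\item \cite[Proposition 5.3]{Z} The tensor ideal $\Ker F$ is generated by $\Ker F_{r_c}^{r_c}$.
\end{enumerate}
\end{thm}

By (2), joining two vertices of $\Psi_T$ by an arc gives zero. This is an identity with integer coefficients, so it holds over any field.

\section{A generator of $\Ker F_r^r$ in minimal degree}\label{sec:gen}

\subsection{Balanced tableaux}
Let $u=v=r_c$.

\begin{defn}\label{def:E}
A tableau is \emph{balanced} if each of its columns contains $\lfloor\frac{m+1}2\rfloor$ or $\lceil\frac{m+1}2\rceil$ top vertices. We fix a balanced tableau $T$ and put $E=\Psi_T\in B_{r_c}$.
\end{defn}

Up to sign and multiplication by permutations, $E$ is the element $\widetilde\Phi^{\mathbf i}_{\mathbf j}$ of \cite{Z} for which $\mathbf i$ and $\mathbf j$ both have type $(\lfloor\frac{m+1}2\rfloor,\dots,\lfloor\frac{m+1}2\rfloor)$. For $mn=0$ and for $m=1$ it is, up to a scalar and permutations, the generator found in \cite{LZ1,LZ2} and \cite[Section 6]{Z}.

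\begin{prop}\label{prop:balanced}
Let $p=0$. The element $\Psi_T$ generates $\Ker F_{r_c}^{r_c}$ as a two-sided ideal of $B_{r_c}$ if and only if $T$ is balanced.
\end{prop}

\begin{proof}
We may take $\kk=\C$. Put $a=m+1$ and $b=2n+2$. Diagrams with a horizontal edge annihilate the kernel. The ideal generated by $\Psi_T$ is therefore the module it generates under $H=\Sym_{r_c}\times\Sym_{r_c}$.

Tensoring with the sign character turns $S^{\la_c}$ into $S^{(a^b)}$. By Schur--Weyl duality, this is the space $Z$ of $\SL_b$-coinvariants of $(\C^b)^{\ot 2r_c}$. Index the tensor factors by vertices. Let $v_T$ be the tensor having the $i$-th basis vector at each vertex in the $i$-th column of $T$. Its translates span the weight space of weight $(a,\dots,a)$, so its class in $Z$ is nonzero. The space of $C(T)$-fixed vectors in $S^{(a^b)}$ is one-dimensional. Hence $\Psi_T$ corresponds to a nonzero multiple of the class of $v_T$.

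Write $(\C^b)^{\ot r_c}=\bigoplus_\nu S^\nu\ot L_\nu$, where the $L_\nu$ are simple $\GL_b$-modules. Separating top and bottom vertices gives
\[
Z=\bigoplus_{\nu\vdash r_c,\ \nu\subseteq(a^b)}S^\nu\ot S^{\bar\nu},\qquad\text{where } L_{\bar\nu}=L_\nu^*\ot{\det}^{a}.
\]
(This multiplicity-free decomposition also appears in \cite{C1}.) Let $\gamma_i$ be the number of top vertices in the $i$-th column of $T$. The $H$-span of $v_T$ is the tensor product of the weight spaces of weights $\gamma$ and $(a,\dots,a)-\gamma$. The corresponding weight spaces of $L_\nu$ and $L_{\bar\nu}$ are dual to each other. So the image of this span in $Z$ is the sum of those $S^\nu\ot S^{\bar\nu}$ for which $\gamma$ is a weight of $L_\nu$, that is, for which $\nu$ dominates the decreasing rearrangement of $\gamma$.

Among the partitions of $r_c$ with at most $b$ parts there is a least one in the dominance order. All its $b$ entries are $\lceil a/2\rceil$ or $\lfloor a/2\rfloor$, and it is contained in $(a^b)$. Thus the image is all of $Z$ exactly when $T$ is balanced.
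\end{proof}

\subsection{The tensor ideal generated by $E$}
Let $\cJ$ be the tensor ideal of $\cB$ generated by $E$. The equation $F(E)=0$ holds over $\Z[1/2]$, so $F$ factors through $\cB/\cJ$. The next lemma repeats the diagrammatic argument of \cite[Section 5]{Z} in a form valid over $\kk$.

\begin{lem}\label{lem:J}
For $p=0$ and for large $p$, the ideal $\cJ(r,r)$ of $B_r$ is zero if $r<r_c$, and is generated by $E\ot I_{r-r_c}\neq0$ if $r\ge r_c$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:balanced}, each of the finitely many $\Psi_T\in B_{r_c}$ lies in the ideal generated by $E$ over $\Q$, and $E\ne0$. Both facts persist for large $p$.

Since an arc joining two vertices kills $E$, the space $\cJ(r,r)$ is spanned by elements obtained by placing some $\Psi_T$ on $2r_c$ of the vertices and a matching on the others. In particular it vanishes for $r<r_c$. Up to permutations on both sides, such an element is $\Psi_T\ot D$, where $\Psi_T\in B_{r_c-t}^{r_c+t}$ and $D$ is a diagram. Suppose $t\ge0$; the other case is symmetric. Bending $t$ strands gives $\Psi_T=(\Psi_{T'}\ot I_t)(I_{r_c-t}\ot\eta_t)$, where $\Psi_{T'}\in B_{r_c}$ and $\eta_t\in B_0^{2t}$ consists of $t$ nested cups. Then
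\[
\Psi_T\ot D=(\Psi_{T'}\ot I_{r-r_c})\,(I_{r_c-t}\ot\eta_t\ot D),
\]
and both factors belong to $B_r$.
\end{proof}

\begin{lem}\label{lem:bounded}
If $p=0$, the maps
\[
B_u^v/\cJ(u,v)\longrightarrow\Hom_G(V^{\ot u},V^{\ot v})
\]
are bijective. For each $D$, those with $u+v\le D$ are bijective for all $p$ above a bound depending on $m$, $n$ and $D$.
\end{lem}

\begin{proof}
The first claim follows from Theorem \ref{thm:zero} and Proposition \ref{prop:balanced}. For fixed $u,v$, the space $\cJ(u,v)$ is spanned by finitely many integer vectors, and $F_u^v$ is a matrix over $\Z[1/2]$. The space $\Hom_G(V^{\ot u},V^{\ot v})$ is cut out by linear equations over $\Z[1/2]$. All the ranks involved are unchanged modulo almost all primes.
\end{proof}

We shall apply Lemma \ref{lem:bounded} only with $D$ depending on $m$ and $n$. Until Section \ref{sec:main} we assume that $p$ is large.

\section{Invariants of the even subgroup}\label{sec:even}

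Let $\cC$ be the category obtained from $\cB/\cJ$ by adjoining finite direct sums and direct summands. It is a rigid symmetric monoidal category, and $F$ extends to it.

Let $A=\Hom_{U(\fg_0)}(U(\fg),\kk)$ be the algebra of functions on $G/G_0$. It is a supercommutative algebra in the category of $G$-modules, defined over $\Z[1/6]$, and as an algebra it is isomorphic to $\bigwedge Y^*$. Evaluation at the base point gives Frobenius reciprocity,
\begin{equation}\label{eq:Frob}
\Hom_G(M,A\ot M')\cong\Hom_{G_0}(M,M').
\end{equation}

\begin{lem}\label{lem:A}
The $G$-module $A$ is a direct summand of $\bigoplus_{i=0}^{2mn}V^{\ot 2i}$.
\end{lem}

\begin{proof}
Let $P$ be the projection of $V$ onto $V_{\bar0}$. By \eqref{eq:Frob}, the form $v\ot w\mapsto(Pv,w)$ gives a $G$-map $V^{\ot2}\to A$. For $v$ even and $w$ odd, the image of $v\ot w$ vanishes at the base point and has linear term $y\mapsto(v,yw)$. These linear terms span $Y^*$, so the image generates $A$. Multiplication thus gives a surjection $\bigoplus_{i=0}^{2mn}V^{\ot 2i}\to A$.

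In characteristic zero $A$ is injective by \eqref{eq:Frob}. It is then projective, since projective and injective objects coincide in a tensor category \cite[Proposition 6.1.3]{EGNO}. So the surjection has a section over $\Q$, which can be reduced modulo large $p$.
\end{proof}

By Lemma \ref{lem:bounded} the corresponding idempotent lifts to $\cC$. It defines an object $\widetilde A$ with $F(\widetilde A)=A$.

\begin{prop}\label{prop:even}
For all objects $M,M'$ of $\cC$, the functor $F$ induces a bijection
\[
\Hom_\cC(M,\widetilde A\ot M')\longrightarrow\Hom_{G_0}(FM,FM').
\]
\end{prop}

\begin{proof}
By Lemma \ref{lem:bounded}, the multiplication and unit of $A$ lift to $\cC$ and make $\widetilde A$ a commutative algebra. Define symmetric monoidal categories $\cK$ and $\cT$, with the same objects as $\cC$, by
\[
\Hom_\cK(M,M')=\Hom_\cC(M,\widetilde A\ot M'),\qquad \Hom_\cT(M,M')=\Hom_{G_0}(FM,FM').
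\]
Thus $\cK$ is the category of free $\widetilde A$-modules. Both receive functors from $\cC$, and \eqref{eq:Frob} gives a symmetric monoidal functor $F_0:\cK\to\cT$ compatible with these. By Lemma \ref{lem:bounded}, we may assume that $F_0$ is bijective on any finite list of morphism spaces between tensor products of the objects $1$ and $\widetilde A$, provided the list depends only on $m$ and $n$.

We use the fundamental theorems for $\Or(m)$ and $\Sp(2n)$ in characteristic $\ne2$ \cite[Sections 5 and 6]{DP}. They say that the invariants of any number of vectors are generated by the pairings. The relations are generated by the minors of order $m+1$, respectively the Pfaffians of order $2n+2$, of the matrix of pairings.

Take multilinear parts and decompose each tensor factor as $V_{\bar0}\oplus V_{\bar1}$. We find that $\Hom_\cT(u,v)$ is spanned by Brauer diagrams whose strands are labelled by $P$ or $1-P$. More precisely, the full monoidal subcategory of $\cT$ on the objects $0,1,2,\dots$ is obtained from $\cB$ by adjoining $P\in\End(1)$, subject to five relations: $P$ is idempotent, $P$ is self-adjoint, $P$ has trace $m$, the multilinear minor vanishes on $P$, and the multilinear Pfaffian vanishes on $1-P$.

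These relations lie in degrees bounded in terms of $m$ and $n$. Hence $P$ lifts to $\cK$ and satisfies them there. After extending to sums and summands, we obtain a monoidal functor $\Sigma:\cT\to\cK$, compatible with the functors from $\cC$, such that $F_0\Sigma=\id$.

It remains to show that $\Sigma F_0=\id$. Let $\epsilon\in\Hom_\cK(\widetilde A,0)$ correspond to $\id_{\widetilde A}$; recall that $0$ is the unit object. As $F_0$ is injective on this space, $\Sigma F_0$ fixes $\epsilon$. It also fixes all morphisms coming from $\cC$. Any $\phi\in\Hom_\cK(M,M')$ is the composite of the underlying morphism $M\to\widetilde A\ot M'$ of $\cC$ with $\epsilon\ot\id_{M'}$. So $\Sigma F_0$ fixes $\phi$.
\end{proof}

Put $\Pi=A^*$ and $\widetilde\Pi=\widetilde A^*$. Then $\Hom_G(\Pi,M)=M^{G_0}$ for every $G$-module $M$.

\begin{coro}\label{cor:even}
For all $r$, the functor $F$ identifies $\Hom_\cC(\widetilde\Pi,r)$ with $(V^{\ot r})^{G_0}$. The $\cB$-modules $r\mapsto(V^{\ot r})^{G_0}$ and $r\mapsto(Y\ot V^{\ot r})^{G_0}$ are generated in degrees $\le4mn+2$.
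\end{coro}

\begin{proof}
The first claim is Proposition \ref{prop:even} with $M=0$. Since $Y$ is a $G_0$-summand of $V^{\ot2}$, the second module is a summand of $\Hom_\cC(\widetilde\Pi\ot2,-)$. So both modules are summands of sums of modules $\Hom_\cC(u,-)$ with $u\le4mn+2$, and $\Hom_\cC(u,-)$ is generated by $I_u$.
\end{proof}

\section{Local cohomology along the odd nilpotent cone}\label{sec:loc}

From now on $X=V^{\ot r}$, where $r$ is arbitrary. All constructions are natural for Brauer diagrams, so the spaces they produce are $\cB$-modules as $r$ varies.

\subsection{Notation}
Put $d=\min(\lfloor m/2\rfloor,n)$, and let $W$ be an orthosymplectic superspace of superdimension $(2|2)$. Fix orthogonal decompositions
\[
V=V^{(0)},\qquad V^{(k)}=V^{(k+1)}\oplus W\quad(0\le k<d).
\]
A superscript $(k)$ refers to $V^{(k)}$, and a prime refers to $V'=V^{(1)}$. For example, $X^{(k)}=(V^{(k)})^{\ot r}$. All the spaces $V^{(k)}$ have the same Brauer category.

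For $x\in Y$, the operator $x^2$ on $V_{\bar1}$ is symplectic of rank at most $m$. Hence
\[
\det(t-x^2|V_{\bar1})=t^{2(n-d)}\chi_x(t^2),\qquad \chi_x(t)=t^d+c_1(x)t^{d-1}+\dots+c_d(x),
\]
where $c_i\in\kk[Y]^{G_0}$ has degree $4i$. The common zero set $\cN$ of the $c_i$ is the set of nilpotent elements of $Y$.

Let $C=(\kk[Y]\ot X)^{G_0}$ be the graded space of equivariant polynomial maps $\phi:Y\to X$, and put $(\partial\phi)(x)=x\cdot\phi(x)$. Equivariance and $[x^2,x]=0$ give $\partial^2=0$. Clearly $H^0(C)=X^G$.

For a differential graded module $K$ over $\kk[c_1,\dots,c_d]$, let $\Gamma K$ be the total complex of the \v Cech complex
\[
K\to\bigoplus_iK[c_i^{-1}]\to\bigoplus_{i<j}K[(c_ic_j)^{-1}]\to\cdots.
\]
It maps to $K$. Up to quasi-isomorphism it depends only on the radical of the ideal $(c_1,\dots,c_d)$. Our aim in this section is to describe $H^i(\Gamma C)$ for $i\ge0$.

We need two facts about reductive groups. For $0\le k\le d$ put $L_k=\GL_k\times G_0^{(k)}$, and fix a Weyl group invariant norm on its weight lattice.

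\begin{lem}\label{lem:gfd}
\begin{enumerate}
\item There is a constant $\kappa=\kappa(m,n)$ with the following property. If all weights of a finite dimensional $L_k$-module $M$ have norm at most $\nu$, then $H^b(L_k,M\ot X^{(k)})=0$ for $b>\kappa\nu/p$.
\item $H^b(G_0,\kk[Y]\ot X)=0$ for $b>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The component groups have order at most $2$, so we may pass to identity components. Tensor products of modules with good filtrations have good filtrations \cite[II.4.21]{J}. In particular $X^{(k)}$ has one.

By \cite[II.6.20]{J}, a consequence of the strong linkage principle, we have $\Ext^b(L(\mu),H^0(\eta))=0$ for dominant weights $\mu,\eta$ whenever
\[
b>\sum_{\alpha>0}\left\lfloor\frac{\langle\mu+\rho,\alpha^\vee\rangle-1}{p}\right\rfloor.
\]
When $p$ exceeds twice the Coxeter number, each summand is at most $2\langle\mu,\alpha^\vee\rangle/p$. Applying this to the composition factors of $M^*$ proves (1).

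The modules $\bigwedge^iY^*$ have bounded weights, so they have good filtrations for large $p$. By the Koszul complex and induction, so do all symmetric powers of $Y^*$. This proves (2).
\end{proof}

\subsection{Cohomology with supports}
Let $\bG=G_0\times\bG_m$ act on $Y$, with $\bG_m$ acting by dilations. \emph{Degree} refers to the resulting grading, in which linear functions have degree $1$.

Let $\Omega\subseteq Y$ be a $\bG$-stable locally closed subvariety. Write $x^2=\sum_aq_a(x)\xi_a$ in a basis $(\xi_a)$ of $\fg_0$. On any $\bG$-equivariant quasi-coherent sheaf $\cM$ on $\Omega$ we have the operator $\theta=\sum_a q_a\xi_a$. It is $\cO$-linear because $[x^2,x]=0$. It is natural in $\cM$ and kills $G_0$-invariant sections.

Let $\cD(\Omega)$ be the category of such sheaves equipped with an $\cO$-linear, $G_0$-equivariant operator $\partial$ of degree $1$ satisfying $\partial^2=\theta$. For any $G$-module $M$, the sheaf $\cO\ot M$ with $\partial=x$ is an object. The category $\cD(\Omega)$ is a Grothendieck abelian category. Forgetting $\partial$ preserves injectives, since this functor has the exact left adjoint $\cM\mapsto\cM\oplus\partial\cM$.

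Let $Z\subseteq\Omega$ be closed and $\bG$-stable, and let $\cM\to\cI^\bullet$ be an injective resolution in $\cD(\Omega)$. The homogeneous components $\Gamma_Z(\Omega,\cI^q)^{G_0}_j$ form a double complex indexed by $j\in\Z$ and $q\ge0$. We define $\bH^*_Z(\Omega,\cM)$ to be the cohomology of its \emph{direct sum} total complex.

The filtration of this complex by $j$ is exhaustive, and in total degree $i$ it vanishes for $j>i$. It therefore gives a convergent spectral sequence
\begin{equation}\label{eq:ss}
E_1^{j,q}=H^q_{G_0,Z}(\Omega,\cM)_j\ \Longrightarrow\ \bH_Z^{j+q}(\Omega,\cM),
\end{equation}
whose first page is ordinary $G_0$-equivariant local cohomology. Consequently $\bH_Z$ can be computed from any resolution in $\cD(\Omega)$ whose terms are acyclic for $\Gamma_Z(\Omega,-)^{G_0}$. It inherits the usual properties of local cohomology: excision, the long exact sequences in $\cM$ and in $Z$, and compatibility with closed embeddings and filtered colimits.

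For a locally closed $\bG$-stable subset $Z\subseteq Y$ we write $\bH_Z^*=\bH_Z^*(\Omega,\cO\ot X)$, where $\Omega$ is any stable open set in which $Z$ is closed.

\begin{lem}\label{lem:compare}
We have $\bH_Y^*=H^*(C)$ and $\bH_\cN^*=H^*(\Gamma C)$, compatibly with the natural maps $\bH_\cN^*\to\bH_Y^*$ and $\Gamma C\to C$.
\end{lem}

\begin{proof}
Let $\cI^\bullet$ be an injective resolution of $\cO\ot X$ on the affine space $Y$, and let $\check{\mathcal C}$ be the \v Cech complex on $c_1,\dots,c_d$. We have maps
\[
\Gamma C\longrightarrow(\check{\mathcal C}\ot\cI^\bullet)^{G_0}\longleftarrow\Gamma_\cN(Y,\cI^\bullet)^{G_0}.
\]
Filter all three complexes by $j$. The right map is an isomorphism on first pages because $\check{\mathcal C}$ computes local cohomology. So is the left map, by Lemma \ref{lem:gfd}(2) and because $G_0$-cohomology commutes with inverting invariants. The same argument without $\check{\mathcal C}$ treats $\bH_Y^*$.
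\end{proof}

\subsection{Contributions of the orbits}
For a vector space $N$ we write $D^jN$ for the dual of the $j$-th symmetric power of $N^*$.

\begin{lem}\label{lem:origin}
We have $\bH^i_{\{0\}}=0$ for $i>0$, and there is an exact sequence
\[
(Y\ot X)^{G_0}\to X^{G_0}\to\bH^0_{\{0\}}\to0.
\]
\end{lem}

\begin{proof}
The only nonzero local cohomology group of $\cO$ at the origin is $H^{2mn}_{\{0\}}=\bigoplus_{j\geq0}\det Y\ot D^jY$, with the $j$-th summand in degree $-2mn-j$. The character $\det Y$ of $G_0$ is trivial. So the terms of \eqref{eq:ss} are the groups $H^b(G_0,D^jY\ot X)$, in total degree $b-j$. By Lemma \ref{lem:gfd}(1) they vanish unless $b\le j/4$. Hence there are no terms of positive total degree. The only terms of total degrees $0$ and $-1$ are $X^{G_0}$ and $(Y\ot X)^{G_0}$.
\end{proof}

Over $\overline\Q$ there are finitely many $G_0$-orbits in $\cN$ \cite[Section 6]{KP}. Choose representatives. By Chevalley's theorem on constructible images and generic smoothness, their reductions modulo large $p$ represent all the orbits over $\kk$, and their stabilisers reduce to smooth stabilisers. Since there are finitely many orbits, each of them is $\bG_m$-stable.

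Let $\bO=G_0x\subset\cN$ be an orbit of codimension $c$, with normal space $N$ at $x$. Let $S\subset G_0$ and $\widetilde S\subset\bG$ be the stabilisers of $x$, so that $\widetilde S/S=\bG_m$. Taking the fibre at $x$ identifies $\cD(\bO)$ with the category of $\widetilde S$-modules $M$ with an $S$-linear operator $\partial$ of degree $1$ whose square is the action of $x^2\in\operatorname{Lie}S$. We write $\bH^*(M)$ for $\bH^*_\bO(\bO,M)$.

The local cohomology sheaves of $\cO$ along $\bO$ vanish except for the $c$-th one. That one has an exhaustive filtration by annihilators of powers of the ideal of $\bO$. The quotients are the vector bundles on $\bO$ with fibres
\[
N_j:=\det N\ot D^jN,\qquad j\ge0.
\]
Thus $\bH^*_\bO$ is obtained, by long exact sequences and a filtered colimit, from the groups
\begin{equation}\label{eq:pieces}
\bH^{*-c}(N_j\ot X),\qquad j\geq 0,\qquad\text{where }\partial=1\ot x.
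\end{equation}
For an injective resolution $M\to I^\bullet$ in $\cD(\bO)$, let $K_l$ be the total complex of the part of $(I^\bullet)^S$ of degree $\ge l$. Then $\bH^i(M)=\varinjlim_{l\to-\infty}H^i(K_l)$.

\begin{lem}\label{lem:nonzero}
If $x\in\cN$ and $x^2\ne0$, then $\bH_\bO^*=0$.
\end{lem}

\begin{proof}
We show that $\bH^*(M)=0$ for all $M$ in $\cD(\bO)$. Let $\kk_l$ be the trivial $S$-module placed in degree $l$, with $\partial=0$. There is an extension
\begin{equation}\label{eq:s}
0\to\kk_{l+1}\to P_l\to\kk_l\to0
\end{equation}
in which $\partial$ maps $\kk_l$ isomorphically to $\kk_{l+1}$. We have $\Hom(P_l,I)=I^S_l$, and $\Hom(\kk_l,I)$ is the kernel of $\partial$ on this space. So $(I^S,\partial)$ is exact when $I$ is injective. It follows that
\[
H^i(K_l)=\Ext^{i-l}_{\cD(\bO)}(\kk_l,M).
\]
Up to sign, the transition maps are the Yoneda products with the classes of \eqref{eq:s}. It suffices to show that, for some $t$, the product of $t$ consecutive classes vanishes in $\Ext^t(\kk_0,\kk_t)$.

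First work over $\overline\Q$. The objects of $\cD(\bO)$ are the representations of a supergroup with even part $\widetilde S$ and one odd generator $\partial$, with parity defined by $((1,-1),-1)\in\widetilde S$. The element $\partial$ and the one-parameter unipotent subgroup with tangent vector $x^2\neq0$ generate a normal subgroup. Its modules are those on which the single operator $\partial$ acts locally nilpotently, so it has cohomological dimension one. The quotient is a linear algebraic group, which has finite cohomological dimension in characteristic zero. Hence $\Ext^t(\kk_0,\kk_t)=0$ for some $t$.

The vanishing of a Yoneda extension is witnessed by a finite commutative diagram of finite dimensional objects with exact rows. For each of the finitely many orbits, this diagram can be reduced modulo large $p$.
\end{proof}

By Witt's theorem, the nonzero orbits with $x^2=0$ are $\bO_1,\dots,\bO_d$, where $x\in\bO_k$ if $\im x$ has superdimension $(k|k)$. The orbit $\bO_1$ is closed in $Y\setminus\{0\}$.

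\begin{lem}\label{lem:zero}
For $1\le k\le d$ we have $\bH^i_{\bO_k}=0$ for $i>-k^2$. The $\cB$-module $\bH^{-1}_{\bO_1}$ has a finite filtration whose factors are quotients of $(X')^{G_0'}$.
\end{lem}

\begin{proof}
\emph{Step 1: the stabiliser and the normal space.}
The subspace $I_+=\im x$ is isotropic, and $\Ker x=I_+^\perp$. Write $V=I_+\oplus V^{(k)}\oplus I_-$ with $I_-$ isotropic and $V^{(k)}$ orthogonal to $I_\pm$. Let $\la$ be the cocharacter of $G_0$ with weights $1,0,-1$ on these summands. Denote its weight spaces in $\fg_0$ and $Y$ by $\fg_0(i)$ and $Y(i)$, where $|i|\le2$. Then $x\in Y(2)$. Putting $e=k\dim V^{(k)}$, we have
\[
\dim\fg_0(\pm2)=\dim Y(\pm2)=k^2,\qquad\dim\fg_0(\pm1)=\dim Y(\pm1)=e .
\]
The stabiliser is $S=L_k\ltimes U$, where $U$ is a central extension of the vector group $\fg_0(1)$ by the vector group $\fg_0(2)$. Since $x:I_-\to I_+$ is bijective, $[\fg_0,x]=[\fg_0(-2),x]\oplus Y(1)\oplus Y(2)$. Hence, as an $L_k$-module,
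\[
N=Y(-2)\oplus Y(-1)\oplus N(0).
\]
As a $G_0^{(k)}$-module, $N(0)$ is the sum of $Y^{(k)}$ and a trivial module.

Degree is one half of the weight of the cocharacter $t\mapsto(\la(t),t^{-2})$ of $\widetilde S$. So a vector of $\la$-weight $i$ in $N$ has degree $i/2-1\le-1$, and $\fg_0(i)^*$ has degree $-i/2$. In particular
\begin{equation}\label{eq:det}
c+\deg(\det N)=-k^2-e/2 .
\end{equation}
By the K\"unneth formula, the cohomology of $x$ on $X$ is $X^{(k)}$, compatibly with Brauer diagrams. It lies in degree zero, and $U$ and $\GL_k$ act on it trivially.

\emph{Step 2: cohomology of $S$.}
For a vector group $\mathfrak v$ with a linear torus action, $H^*(\mathfrak v,\kk)$ is the tensor product of two algebras \cite[I.4.27]{J}. One is the exterior algebra on the $f$-th Frobenius twists of $\mathfrak v^*$, for $f\ge0$, placed in $H^1$. The other is the symmetric algebra on the twists with $f\ge1$, placed in $H^2$. The weights of $H^*(U,N_j)$ thus occur among those of monomials in
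\[
H^*(\fg_0(1),\kk)\ot H^*(\fg_0(2),\kk)\ot N_j .
\]
For such a monomial, let $\varphi$ be the sum of the numbers $p^f$ over its factors with $f\ge1$. If it has cohomological degree $a$ and degree $l$, define $\ell$ by
\[
c+a+l=-k^2-\ell .
\]
An untwisted factor contributes $1/2$ to $a+l$ if it comes from $\fg_0(1)^*$, and there are at most $e$ of these. It contributes $0$ if it comes from $\fg_0(2)^*$. A twisted factor contributes at most $2-p^f/2\le-p^f/4$, and $D^jN$ contributes at most $-j$. With \eqref{eq:det} this gives
\[
\ell\ \ge\ j+\varphi/4 .
\]
The $L_k$-weight of the monomial has norm at most $\kappa_1(1+j+\varphi)\le4\kappa_1(1+\ell)$, where $\kappa_1$ depends only on $m$ and $n$. By Lemma \ref{lem:gfd}(1), for large $p$,
\[
H^b\bigl(L_k,H^a(U,N_j)_l\ot X^{(k)}\bigr)=0\qquad\text{unless}\qquad b\le(1+\ell)/4 .
\]
This inequality forces $b<\ell$ or $b=\ell=0$. By the Hochschild--Serre spectral sequence,
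\begin{equation}\label{eq:bound}
H^q(S,N_j\ot X^{(k)})_l=0\quad\text{for}\quad c+q+l>-k^2,
\end{equation}
and only terms with $j=b=\ell=0$ contribute when $c+q+l=-k^2$.

The same count applies to any fixed finite dimensional $\widetilde S$-module $M$. A monomial contributing to $H^b(L_k,H^a(U,M))_l$ satisfies
\[
a\le\dim U+2\varphi/p,\qquad b\le\kappa(\kappa_M+\kappa_1\varphi)/p,\qquad l\le\kappa_M-\varphi/2,
\]
with $\kappa_M$ depending on $M$. Take $p\ge4(2+\kappa\kappa_1)$, a bound independent of $M$. Then $2(a+b)+l$ is bounded above. Therefore, for each $i$,
\begin{equation}\label{eq:boundary}
H^{i-l}(S,M)_l=0\quad\text{for }l\ll0 .
\end{equation}

\emph{Step 3: passage to the cohomology of $x$.}
Let $M$ be a finite dimensional object of $\cD(\bO_k)$, so that $\partial^2=0$ on $M$. The complex $K_l$ computes the $\widetilde S$-hypercohomology of
\[
M\ot\kk_{-l}\xrightarrow{\ \partial\ }M\ot\kk_{-l-1}\xrightarrow{\ \partial\ }\cdots,
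\]
whose first term is in position $l$. The hypercohomology spectral sequence has terms $H^q(S,H(M,\partial))_{l'}$ for $l'>l$, together with the terms $H^q(S,\Ker\partial)_l$. By \eqref{eq:boundary}, in any bounded range of total degrees and for $l\ll0$, the latter terms vanish and $H^*(K_l)=\bH^*(M)$. We obtain a natural convergent spectral sequence
\[
H^q\bigl(S,H(M,\partial)\bigr)_l\ \Longrightarrow\ \bH^{q+l}(M).
\]
Apply this to $M=N_j\ot X$. The vanishing assertion then follows from \eqref{eq:pieces} and \eqref{eq:bound}.

In each spectral sequence used, the terms of top total degree have no outgoing differentials. So $\bH^{-k^2}_{\bO_k}$ is filtered by quotients of the spaces $(H^a(U,\det N)_l\ot X^{(k)})^{L_k}$ with $\ell=0$. The part of $H^*(U,\det N)$ with $\ell=0$ is a subquotient of the $L_k$-module
\[
\det N\ot\det\fg_0(1)^*\ot{\textstyle\bigwedge}\fg_0(2)^* .
\]
For $k=1$ this is a sum of two characters. Both are trivial on $G_0'$, since $\det Y'$ is trivial and $Y(-1)\cong V'\cong\fg_0(1)$ as $G_0'$-modules. Each therefore contributes either zero or a quotient of $(X')^{G_0'}$.
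\end{proof}

\begin{prop}\label{prop:top}
We have $H^i(\Gamma C)=0$ for $i>0$. The map $X^{G_0}\to\bH^0_{\{0\}}\to H^0(\Gamma C)$ is surjective, and its kernel is a $\cB$-module generated in degrees $\le4mn+2$.
\end{prop}

\begin{proof}
Remove the orbits from $\cN\setminus\{0\}$ one at a time. Lemmas \ref{lem:nonzero} and \ref{lem:zero} show that $\bH^i_{\cN\setminus\{0\}}=0$ for $i\ge0$. They also show that $\bH^{-1}_{\cN\setminus\{0\}}$ is a quotient of $\bH^{-1}_{\bO_1}$, which we read as zero if $d=0$. By Lemmas \ref{lem:compare} and \ref{lem:origin} we obtain the vanishing assertion and an exact sequence
\[
\bH^{-1}_{\bO_1}\to\bH^0_{\{0\}}\to H^0(\Gamma C)\to0 .
\]
Thus the map is surjective, and its kernel has a finite filtration by quotients of $(Y\ot X)^{G_0}$ and $(X')^{G_0'}$. Now apply Corollary \ref{cor:even} to $V$ and to $V'$.
\end{proof}

\section{The transfer map}\label{sec:transfer}

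We now identify $H^0(\Gamma C)$ with a space of $G$-invariants.

\subsection{Localisation away from the nilpotent cone}
Write $C_k$ for the complex $C$ attached to $V^{(k)}$. Let $R_k$ be the polynomial ring on the coefficients of a generic monic polynomial of degree $d-k$. It acts on $C_k$ through $\chi_x$.

Let $W_s$ be the orthogonal sum of $s$ copies of $W$, and let $Y_s$ be the odd part of $\mathfrak{osp}(W_s)$. By \cite{DP}, the $\Or(2s)$-invariants on $Y_s$ are the polynomial functions of the restriction of $w^2$ to the odd part of $W_s$. This restriction runs through all of $\mathfrak{sp}_{2s}$. Hence the $\Or(2s)\times\Sp(2s)$-invariants form the polynomial ring $\kk[\beta]$ on the coefficients of $\beta=\chi_w$.

Restrict $\phi\in C_0$ to $Y^{(s)}\oplus Y_s$, and project its values to $X^{(s)}$. This gives a map of complexes
\begin{equation}\label{eq:res}
C_0\longrightarrow C_s\ot\kk[\beta].
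\end{equation}
For $s=1$ we write $\beta=t-z$, where $z$ has degree $4$, and we denote the map by $\res:C_0\to C_1[z]$. It is linear over the homomorphism $R_0\to R_1[z]$ defined by $\chi=\chi'\cdot(t-z)$.

\begin{lem}\label{lem:local}
Let $d\geq1$. The map $C_0\ot_{R_0}R_1[z]\to C_1[z]$ induced by $\res$ becomes a quasi-isomorphism after inverting $z$.
\end{lem}

\begin{proof}
Fix $s\le d$, and let $\alpha$ and $\beta$ be generic monic polynomials of degrees $d-s$ and $s$. Let $\Lambda$ be obtained from $\kk[\alpha,\beta]$ by inverting the resultant of $t\alpha(t)$ and $\beta(t)$. It is an algebra over $R_s=\kk[\alpha]$, and it is \'etale over $R_0$ through $\chi=\alpha\beta$. We claim that \eqref{eq:res} induces a $\Lambda$-linear homotopy equivalence
\begin{equation}\label{eq:slice}
C_0\ot_{R_0}\Lambda\longrightarrow C_s\ot_{R_s}\Lambda .
\end{equation}

Consider the smooth variety $Y_\Lambda=Y\times_{\operatorname{Spec}R_0}\operatorname{Spec}\Lambda$. For a point $(x,\alpha,\beta)$ of it, $\Ker\beta(x^4)$ is a nondegenerate $x$-stable subspace of superdimension $(2s|2s)$. This defines an equivariant morphism $Y_\Lambda\to G_0/H_0$, where $H_0=G_0^{(s)}\times\Or(2s)\times\Sp(2s)$. Its fibre over the base point is smooth, and is the variety
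\[
Y^\circ=\{(y,w)\in Y^{(s)}\oplus Y_s\mid t\chi_y(t)\text{ and }\chi_w(t)\text{ are coprime}\}.
\]
So $Y_\Lambda=G_0\times^{H_0}Y^\circ$. Invariants commute with flat base change, whence
\[
C_0\ot_{R_0}\Lambda=(\kk[Y^\circ]\ot X)^{H_0}.
\]
Expanding $X=(V^{(s)}\oplus W_s)^{\ot r}$ splits this complex into $2^r$ summands. The one with no factor $W_s$ is $C_s\ot_{R_s}\Lambda$. In any other summand, choose a factor $W_s$. The operator $w$ is invertible at every point of $Y^\circ$. Let $h$ be the odd operator $\frac12w^{-1}$ acting on the chosen factor, with the usual sign rule. Then $h$ is $H_0$-equivariant and $\partial h+h\partial=1$. This proves the claim.

It suffices to prove the lemma after completing $R_1[z]$ at a maximal ideal not containing $z$. In doing so we regard complexes as differential modules. Let $\widehat\Lambda$ be the completion. By Hensel's lemma, $\chi'=\alpha\beta'$ over $\widehat\Lambda$, where $\alpha$ reduces to a power of $t$ and $\beta'(0)$ is a unit. Put $\beta=\beta'\cdot(t-z)$ and $s=\deg\beta$. Consider the maps
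\[
C_0\ot_{R_0}\widehat\Lambda\longrightarrow C_1\ot_{R_1}\widehat\Lambda\longrightarrow C_s\ot_{R_s}\widehat\Lambda .
\]
The composite is a base change of \eqref{eq:slice} for $(V,s)$, and the second map is a base change of \eqref{eq:slice} for $(V',s-1)$. So the first map is a quasi-isomorphism.
\end{proof}

\subsection{Image and kernel of the transfer}
For $d\ge1$ let $\pi:X\to X'$ be the projection, and put $X^G_\circ=X^G\cap\Ker\pi$. For $d=0$ put $X^G_\circ=X^G$.

\begin{prop}\label{prop:H0}
The map $H^0(\Gamma C)\to H^0(C)=X^G$ is injective, with image $X^G_\circ$.
\end{prop}

\begin{proof}
For $d=0$ we have $\Gamma C=C$, so assume $d\geq1$. For $T\subseteq\{1,\dots,d\}$ put
\[
C_T=C_{|T|}\ot_{R_{|T|}}\kk[z_1,\dots,z_d],
\]
where the generic polynomial is sent to $\prod_{i\notin T}(t-z_i)$. For $i\notin T$, the map $\res$ with $z=z_i$ gives $\res_i:C_T\to C_{T\cup\{i\}}$. These maps commute, because the interchange of two copies of $W$ belongs to the even group and fixes their orthogonal complement.

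Let $\widetilde Q$ be the total complex of this cube, with $C_T$ shifted up by $|T|$. By Lemma \ref{lem:local} and flat base change, each $\res_i$ is a quasi-isomorphism after inverting $z_i$. So $\widetilde Q[z_i^{-1}]$ is acyclic for all $i$. Since the $c_j$ lie in $(z_1,\dots,z_d)$, each $\widetilde Q[c_j^{-1}]$ is acyclic too.

The group $\Sym_d$ acts $R_0$-linearly on $\widetilde Q$, with the usual signs. As $p>d$, its invariants form a direct summand $Q$. Hence $\Gamma Q\to Q$ is a quasi-isomorphism. Explicitly, $Q$ is the total complex of
\[
C_0\xrightarrow{\ \res\ }C_1[z_1]\longrightarrow C_2[z_1,z_2]^{\rm alt}\longrightarrow\cdots\longrightarrow C_d[z_1,\dots,z_d]^{\rm alt},
\]
where ${\rm alt}$ denotes the part alternating in the $z_i$. In particular $H^0(Q)=X^G_\circ$.

In $R_k[z_1,\dots,z_k]$ the radical of $(c_1,\dots,c_d)$ is the ideal of elements of positive degree. The local cohomology of $\kk[z]$ at the origin lies in total degrees $\le1-4=-3$. By Proposition \ref{prop:top} for $V^{(k)}$, the cohomology of $\Gamma(C_k[z_1,\dots,z_k])$ therefore lies in degrees $\le-3k$. After the shift by $k$, the $k$-th term contributes to $\Gamma Q$ only in degrees $\le-2k$.

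So the projection $Q\to C_0$ induces an isomorphism $H^0(\Gamma Q)\cong H^0(\Gamma C)$. Under the isomorphisms $H^0(\Gamma C)\cong H^0(\Gamma Q)\cong H^0(Q)$, the map to $H^0(C)$ becomes the inclusion of $X^G_\circ$.
\end{proof}

\begin{thm}\label{thm:transfer}
For large $p$ there is a $G$-map $\iota:\kk\to\Pi$ with the following property. For every $r$, the transfer map
\[
\tau:X^{G_0}=\Hom_G(\Pi,X)\longrightarrow X^G,\qquad\phi\mapsto\phi\circ\iota,
\]
has image $X^G_\circ$, and the $\cB$-module $\Ker\tau$ is generated in degrees $\le4mn+2$.
\end{thm}

\begin{proof}
Let $M$ be any finite dimensional $G$-module. The space $M^{G_0}=(\det Y\ot M)^{G_0}$ is the component of highest degree in $(H^{2mn}_{\{0\}}(Y,\cO)\ot M)^{G_0}$, so it consists of cocycles. We obtain maps
\[
M^{G_0}\to\bH^0_{\{0\}}(Y,\cO\ot M)\to\bH^0_Y(Y,\cO\ot M)=M^G,
\]
natural in $M$. By the Yoneda lemma, the composite is precomposition with some $\iota\in\Pi^G$. For $M=X$ it factors through $H^0(\Gamma C)$, and the assertions follow from Propositions \ref{prop:top} and \ref{prop:H0}.
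\end{proof}

\section{FFT and SFT in the general case}\label{sec:main}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
For all $m,n\ge0$ there is an integer $p_0(m,n)$ with the following property. Let $V$ be an orthosymplectic superspace of superdimension $(m|2n)$ over an algebraically closed field of characteristic $0$ or $p>p_0(m,n)$. Then the functor $F$ is full, and its kernel is the tensor ideal generated by $E$. In particular,
\[
F_r^r:B_r(m-2n)\longrightarrow\End_{\OSp(V)}(V^{\ot r})
\]
is surjective for every $r$. It is an isomorphism for $r<r_c=(m+1)(n+1)$. For $r\ge r_c$ its kernel is the two-sided ideal generated by the nonzero element $E\ot I_{r-r_c}$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:J} and bending, it suffices to show that $F:\Hom_\cC(0,r)\to X^G$ is bijective for all $r$. For $p=0$ this is Lemma \ref{lem:bounded}.

For large $p$ we use induction on $d$. If $d\geq1$, let $F'$ be the functor attached to $V'$. Note that $\pi F(b)=F'(b)$ for $b\in B_0^r$, and that $\pi$ maps $X^G$ into $(X')^{G'}$. By Lemma \ref{lem:bounded} we may assume that $F$ is bijective on $\Hom_\cC(0,u)$ for $u\le\max(2r_c,4mn+2)$. In particular $\iota$ lifts to a morphism $\tilde\iota:0\to\widetilde\Pi$ in $\cC$.

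\emph{Surjectivity.} Let $f\in X^G$. If $d\ge1$, then $\pi f=F'(b)$ for some $b$ by induction, and we replace $f$ by $f-F(b)$. So in all cases we may assume $f\in X^G_\circ$. By Theorem \ref{thm:transfer}, $f=\phi\circ\iota$ for some $\phi\in\Hom_G(\Pi,X)$. By Corollary \ref{cor:even}, $\phi$ lifts to a morphism $\tilde\phi$ of $\cC$. Hence $f=F(\tilde\phi\circ\tilde\iota)$.

\emph{Injectivity.} Let $b\in B_0^r$ satisfy $F(b)=0$. We first show that $b$ factors through $\tilde\iota$ in $\cC$.

If $d\geq1$, then $F'(b)=0$. By induction $b=D\circ b_0$, where $D$ is a morphism of $\cB$ and $b_0\in B_0^{2r_c'}$ is the generator $E'$ with all its strands bent upwards. If $d=0$, we take $b_0=I_0$ and $D=b$. In both cases $F(b_0)$ lies in the image of $\tau$, so $F(b_0)=F(\tilde\phi\circ\tilde\iota)$ for some $\tilde\phi$. The degree of $b_0$ is at most $2r_c$, and therefore $b_0=\tilde\phi\circ\tilde\iota$ in $\cC$. Thus
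\[
b=\psi\circ\tilde\iota,\qquad\psi=D\circ\tilde\phi\in\Hom_\cC(\widetilde\Pi,r).
\]

Now $F(\psi)\in\Ker\tau$. By Theorem \ref{thm:transfer} and the bijection in Corollary \ref{cor:even}, we can write $\psi=\sum_iD_i\circ\psi_i$, where
\[
\psi_i\in\Hom_\cC(\widetilde\Pi,u_i),\qquad u_i\le4mn+2,\qquad F(\psi_i\circ\tilde\iota)=0 .
\]
As $F$ is injective on $\Hom_\cC(0,u_i)$, each $\psi_i\circ\tilde\iota$ is zero. Hence $b=0$ in $\cC$, that is, $b\in\cJ(0,r)$.
\end{proof}

\subsection{An application to integral forms}
Take $p_0(m,n)\geq3$, and let $\mathfrak o\subset\Q$ be obtained from $\Z$ by inverting the primes $p\le p_0(m,n)$. Let $B_{r,\mathfrak o}$ and $V_{\mathfrak o}$ be the forms of $B_r$ and $V$ over $\mathfrak o$. Let $J_r\subseteq B_{r,\mathfrak o}$ be the ideal generated by $E\ot I_{r-r_c}$ if $r\ge r_c$, and zero otherwise.

\begin{coro}
For every $r$, the $\mathfrak o$-module $B_{r,\mathfrak o}/J_r$ is free. The map $F_r^r$ identifies it with the algebra of those endomorphisms of $V_{\mathfrak o}^{\ot r}$ which commute with $\OSp(V_\C)$. For $p>p_0(m,n)$ we have
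\[
\dim\End_{\OSp(V)}(V^{\ot r})=\sum_{\mu\vdash r,\ \mu_{m+1}\le n}\dim S^{2\mu},
\]
where $2\mu=(2\mu_1,2\mu_2,\dots)$.
\end{coro}

\begin{proof}
Neither the rank of $F_r^r$ nor the dimension of the span of $J_r$ can increase under reduction modulo $p$. By Theorem \ref{thm:main}, these two numbers add up to $\dim B_r$ both over $\Q$ and modulo each prime of $\mathfrak o$. So both are constant, and $B_{r,\mathfrak o}/J_r$ is free.

The map from this module to $\End(V_{\mathfrak o}^{\ot r})$ is injective modulo each prime, so its image is saturated. Over $\C$ the image is the whole commutant, which proves the second claim. The dimension formula is the one for characteristic zero \cite[Section 3.2]{Z}.
\end{proof}

\begin{rmk}\label{rmk:small}
Some restriction on $p$ is necessary, by an argument given for $\GL(m|n)$ in \cite[Section 3.1]{CEKO}. Let $r=m+2n(p-1)+1$. Each basis tensor of $V^{\ot r}$ contains an even basis vector twice or an odd basis vector $p$ times. It is therefore killed by $\sum_{\sigma\in\Sym_r}\operatorname{sgn}(\sigma)\sigma$. If $n\ge1$ and $2p\le m+2$, then $r<r_c$, and the conclusion of Theorem \ref{thm:main} fails. We have not determined the optimal value of $p_0(m,n)$.
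\end{rmk}

\end{document}
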